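\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*), leftmargin=*, itemsep=5pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\SL}{\operatorname{SL}}

\allowdisplaybreaks

\begin{document}

\title[The largest prime factor of a quadratic polynomial]{On the rise and fall of the largest prime factor of a quadratic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show unconditionally that the largest prime factor of $n^2+1$, or of any other irreducible quadratic, increases from $n$ to $n+1$ for a positive proportion of $n$ and decreases for a positive proportion.
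\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P(m)$ is the largest prime factor of the nonzero integer $m$, with $P(\pm1)=1$, and the letters $\ell$ and $q$ are reserved for primes.
Erd\H{o}s and Tur\'an conjectured that $P(n)<P(n+1)$ for half of all $n$.
In 1978, Erd\H{o}s and Pomerance showed that this inequality and its reverse each hold for at least $0.99\%$ of $n$ \cite{EP}.
After a series of numerical improvements (see \cite{LW,YangA}) and Ter\"av\"ainen's proof that the logarithmic density is $1/2$ \cite{Ter}, a recent preprint obtains the full conjecture \cite{OpenAI}.
Wang proved that the peaks and the valleys of the sequence $P(n)$ have positive lower density \cite{WangPeaks}.
He also showed, under the Elliott--Halberstam conjecture, that $P(q-1)<P(q+1)$ for a positive proportion of primes \cite{WangPrimes}, and Zhao has now removed that hypothesis \cite{Zhao}.

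All of this concerns linear polynomials.
There is a large literature on how big $P(n^2+1)$ can be \cite{Hooley67,DI,Merikoski}, and it is known to be smaller than $n^{0.57}$ for a positive proportion of $n$ \cite{Harman}.
Such results do not compare neighboring terms, since a sequence may have a widely spread distribution and still increase at almost every step.
The independence heuristic behind Martin's conjecture on smooth values of polynomials \cite{Martin} predicts that
\begin{equation*}
P(n^2+1)<P\big((n+1)^2+1\big)
\end{equation*}
for half of all $n$; these $n$ are tabulated in \cite{OEIS}.
As far as we know, however, even the analogue of the Erd\H{o}s--Pomerance theorem has remained open for every irreducible polynomial of degree greater than one.
We settle it for all polynomials of degree two.

By an \emph{irreducible} polynomial we mean a nonconstant element of $\Z[t]$ that is irreducible over $\mathbb{Q}$.

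\begin{theorem}\label{Theorem:Main}
Let $g$ be an irreducible quadratic. There is a constant $c>0$, depending only on $g$, such that the following hold for each irreducible quadratic $f$ that is not proportional to $g$ and all sufficiently large $x$.
\begin{enumerate}
\item $\#\{n\leq x \,:\, P(g(n))>n^{c}P(f(n))\}\,\geq\, cx$.
\item $\#\{n\leq x \,:\, P(g(n-1))<P(g(n))>P(g(n+1))\}\,\geq\, cx$.
\item $\#\{n\leq x \,:\, P(g(n-1))>P(g(n))<P(g(n+1))\}\,\geq\, cx$.
\end{enumerate}
\end{theorem}

Since $f$ and $g$ may be interchanged, both orderings of $P(f(n))$ and $P(g(n))$ have positive lower density.
The choice $f(t)=g(t\pm h)$ shows that each of $P(g(n))<P(g(n+h))$ and $P(g(n))>P(g(n+h))$ has lower density at least $c$, for every $h\geq1$.
Our value of $c$ is very small, and we do not prove that these densities equal $1/2$.

The method also says something new about consecutive integers.
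Theorem \ref{Theorem:Short} provides an exponent $\theta<1/2$ for which
\begin{equation*}
\#\big\{N<n\leq N+N^{\theta} \,:\, P(n)<P(n+1)\big\}\,\gg\, N^{\theta},
\end{equation*}
and likewise for the reverse inequality.
The earlier result of this kind, due to Wang, requires intervals longer than $N^{7/12}$ \cite{WangShort}.

The proofs in \cite{EP} and \cite{Zhao} depend on a sieve bound which says that the two largest prime factors being compared are seldom close in size.
We know of no such bound for quadratics.
If $P(f(n))$ and $P(g(n))$ are both near $n^{\alpha}$ with $1<\alpha<3/2$, then the product of these primes and the product of their cofactors both exceed the range of $n$.
We therefore break the symmetry between $f$ and $g$ instead.
Chebyshev's method computes the average logarithmic mass of the large prime factors of a polynomial, and, as in \cite{Zhao}, the mass above the square root is a monotone function of the largest prime factor.
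We average with a weight that favors those $n$ for which $f(n)$ has a prime factor between $x^{\delta}$ and $x^{2\delta}$.
That factor takes a share of order $\delta$ from the large primes of $f(n)$ and nothing from those of $g(n)$.
In exchange, the cutoff must be lowered slightly below the square root, where monotonicity can fail.
Theorem \ref{Theorem:Second}, which is proved by Hooley's method \cite{Hooley63,Hooley67}, shows that it fails for only a proportion $O(\delta^2)$ of $n$.
For linear polynomials, weighted forms of Chebyshev's identity appear in \cite{LW,YangA}, and a first-order main term is played against a second-order sieve loss in \cite{WangPeaks,YangB}.

Section \ref{Section:Proof} treats $g(t)=t^2+1$ in a sequence of short steps, only one of which uses the particular shape of $g$.
Section \ref{Section:General} replaces that step for an arbitrary irreducible quadratic.
Short intervals are discussed in Section \ref{Section:Short}.

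\section{Proof of Theorem \ref{Theorem:Main} for $g(t)=t^2+1$}\label{Section:Proof}

\subsection{Standard estimates}
Let $P_2(m):=P(m/P(m))$ be the second largest prime factor of $m$, counted with multiplicity.
As usual, $\omega(d)$ and $\tau(d)$ are the numbers of prime divisors and of divisors of $d$.

Suppose that $f$ is irreducible of degree one or two, and let $\rho_f(d)$ be the number of its roots modulo $d$.
Since $f$ has no repeated root, $\rho_f(q^{\nu})\ll_f1$ for all prime powers $q^{\nu}$.
For all but finitely many $q$, we have $\rho_f(q)=1$ if $f$ is linear and $\rho_f(q)=1+(\frac{D}{q})$ if $f$ is quadratic with discriminant $D$.
In the second case $D$ is not a square.
Thus, Mertens' theorems for arithmetic progressions give
\begin{equation}\label{eq:Mertens}
\sum_{q\leq t}\frac{\rho_f(q)\log q}{q}=\log t+O(1),
\qquad
\sum_{q\leq t}\frac{\rho_f(q)}{q}=\log\log t+C_f+O\bigg(\frac1{\log t}\bigg)
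\end{equation}
for $t\geq2$, in which $C_f$ and the implied constants depend only on $f$.

We use Selberg's sieve in the following form \cite[Thm.~4.1]{HR}.

\begin{lemma}[Selberg]\label{Lemma:Sieve}
Let $\A$ be a finite set, let $X>0$, and let $\PP$ be a set of primes in $[5,z)$.
For each $\ell\in\PP$, let $\A_\ell\subseteq\A$ and $0\leq h(\ell)\leq 4/\ell$.
For squarefree $d$ composed of primes in $\PP$, put $\A_d=\bigcap_{\ell|d}\A_\ell$, with $\A_1=\A$, and define $R_d$ by
\begin{equation*}
\#\A_d=h(d)X+R_d,\qquad h(d)=\prod_{\ell|d}h(\ell).
\end{equation*}
Then the number of elements of $\A$ that belong to no $\A_\ell$ is
\begin{equation*}
\ll X\prod_{\ell\in\PP}\big(1-h(\ell)\big)+\sum_{d<z^2}3^{\omega(d)}|R_d|,
\end{equation*}
in which the sum is over such $d$ and the implied constant is absolute.
\end{lemma}

\subsection{A biased average}\label{Section:Bias}
In this subsection and the next, $f$ and $g$ are any two irreducible polynomials of degree at most two that are not proportional.
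In particular, their resultant is nonzero.
Fix $0<\delta\leq\frac1{10}$.
For each large $x$, let $I$ be a half-open interval of length $x$ such that
\begin{equation}\label{eq:Size}
1\leq|f(n)|\leq x^3,\qquad 1\leq|g(n)|\leq x^3,\qquad |f(n)|\asymp|g(n)|,
\end{equation}
uniformly for integers $n\in I$.
We write $\Av F(n):=x^{-1}\sum_{n\in I}F(n)$ and
\begin{equation*}
\lambda(m):=\frac{\log|m|}{\log x}.
\end{equation*}
Error terms in these two subsections may depend on $f$, $g$, and $\delta$.

Let $\psi:[0,\infty)\to[0,1]$ equal $1$ on $[0,1-4\delta]$, vanish on $[1-3\delta,\infty)$, and be linear in between.
The function
\begin{equation*}
\Phi(t):=t\big(1-\psi(t)\big)
\end{equation*}
is continuous and nondecreasing, and it vanishes on $[0,1-4\delta]$.
Its derivative is at most $1+(1-3\delta)/\delta<1/\delta$ wherever it exists, so
\begin{equation}\label{eq:Lipschitz}
\Phi(t+u)\leq\Phi(t)+\frac{u}{\delta}\qquad\text{for $t,u\geq0$}.
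\end{equation}
We measure the large prime factors of $m$ by
\begin{equation*}
S(m):=\sum_{q^{\nu}\|m}\nu\,\Phi(\lambda(q)),
\end{equation*}
which satisfies $0\leq S(m)\leq\lambda(m)$.
Finally, let $\mathcal{L}$ be the set of primes in $(x^{\delta},x^{2\delta}]$ and define the weight
\begin{equation*}
w(n):=\#\{\ell\in\mathcal{L} \,:\, \ell\,|\,f(n)\}.
\end{equation*}
By \eqref{eq:Size}, we have $0\leq w(n)\leq3/\delta$ for $n\in I$.

\begin{lemma}\label{Lemma:Bias}
The following hold as $x\to\infty$.
\begin{enumerate}
\item $\Av\, w(n)=\log2+o(1)$, and $\Av\, w(n)^3\leq3$ for large $x$.
\item $\Av\, w(n)\big(S(g(n))-S(f(n))\big)=\delta+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From \eqref{eq:Mertens} we obtain
\begin{equation}\label{eq:SumsL}
\sum_{\ell\in\mathcal{L}}\frac{\rho_f(\ell)}{\ell}=\log2+o(1),
\qquad
\sum_{\ell\in\mathcal{L}}\frac{\rho_f(\ell)\lambda(\ell)}{\ell}=\delta+o(1).
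\end{equation}
We also have $\sum_{\ell\in\mathcal{L}}\ell^{-2}=o(1)$.
For $j=1,2,3$, the Chinese Remainder Theorem therefore gives
\begin{equation*}
\Av\prod_{i=0}^{j-1}\big(w(n)-i\big)
=\sum_{\substack{\ell_1,\ldots,\ell_j\in\mathcal{L}\\ \text{distinct}}}\ \prod_{i=1}^{j}\frac{\rho_f(\ell_i)}{\ell_i}+O(x^{6\delta-1})
=(\log2)^j+o(1).
\end{equation*}
Hence $\Av\, w(n)^3$ tends to $(\log2)^3+3(\log2)^2+\log2<2.5$.
\medskip

\noindent(b) Write
\begin{equation}\label{eq:Chebyshev}
\lambda(m)=S(m)+T(m)+U(m),
\end{equation}
in which
\begin{equation*}
T(m):=\sum_{q|m}\lambda(q)\psi(\lambda(q)),
\qquad
U(m):=\sum_{q^{\nu}\|m}(\nu-1)\lambda(q)\psi(\lambda(q)).
\end{equation*}
Only primes $q\leq x^{1-3\delta}$ contribute to $T$ and $U$.
The term $U$ is negligible, since
\begin{equation*}
0\leq\Av\, U(f(n))
\ll\frac1{\log x}\sum_{q\leq x^{1-3\delta}}\ \sum_{\substack{\nu\geq2\\ q^{\nu}\leq x^3}}\bigg(\frac1{q^{\nu}}+\frac1x\bigg)\log q
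\ll\frac1{\log x}+x^{-3\delta},
\end{equation*}
and the same is true for $g$.
Moreover, $\lambda(g(n))-\lambda(f(n))\ll1/\log x$ by \eqref{eq:Size}.
Because $w$ is bounded, \eqref{eq:Chebyshev} reduces our task to proving that
\begin{equation}\label{eq:Goal}
\Av\, w(n)T(f(n))-\Av\, w(n)T(g(n))=\delta+o(1).
\end{equation}

Let $G$ be either $f$ or $g$. Then
\begin{equation}\label{eq:Double}
\Av\, w(n)T(G(n))=\sum_{\ell\in\mathcal{L}}\sum_{q}\lambda(q)\psi(\lambda(q))\,
\frac{\#\{n\in I \,:\, \ell\,|\,f(n),\ q\,|\,G(n)\}}{x}.
\end{equation}
If $q\neq\ell$, then the last fraction is $\rho_f(\ell)\rho_G(q)/(\ell q)+O(1/x)$.
There are at most $x^{2\delta}x^{1-3\delta}$ relevant pairs $(\ell,q)$, so these errors total $O(x^{-\delta})$.
Partial summation in \eqref{eq:Mertens} shows that
\begin{equation*}
\sum_q\frac{\rho_G(q)}{q}\lambda(q)\psi(\lambda(q))=\int_0^1\psi(t)\,dt+o(1).
\end{equation*}
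Dropping the condition $q\neq\ell$ from the sum of the main terms changes it by $O(\sum_{\ell\in\mathcal{L}}\ell^{-2})$.
Thus, the pairs with $q\neq\ell$ contribute
\begin{equation*}
(\log2)\int_0^1\psi(t)\,dt+o(1)
\end{equation*}
to \eqref{eq:Double}, for both choices of $G$.

It remains to consider $q=\ell$, in which case $\psi(\lambda(q))=1$ because $2\delta\leq1-4\delta$.
If $G=g$, then these terms vanish for large $x$, since a common prime factor of $f(n)$ and $g(n)$ divides the resultant.
If $G=f$, then they contribute
\begin{equation*}
\sum_{\ell\in\mathcal{L}}\lambda(\ell)\bigg(\frac{\rho_f(\ell)}{\ell}+O\Big(\frac1x\Big)\bigg)=\delta+o(1)
\end{equation*}
by \eqref{eq:SumsL}. This proves \eqref{eq:Goal}.
\end{proof}

\subsection{A dichotomy}
The bias in Lemma \ref{Lemma:Bias} can be explained in only two ways.
Either $P(g(n))$ is often much larger than $P(f(n))$, or $g(n)$ often has a second large prime factor.

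\begin{lemma}[Dichotomy Lemma]\label{Lemma:Dichotomy}
Let $f$, $g$, $\delta$, and $I$ be as in Subsection \ref{Section:Bias}.
For large $x$, at least $\frac1{27}\delta^{3/2}x$ integers $n\in I$ satisfy
\begin{equation}\label{eq:Dichotomy}
P(g(n))>x^{\delta^2/2}P(f(n))
\qquad\text{or}\qquad
P_2(g(n))>x^{1-4\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E$ be the set of $n\in I$ that satisfy \eqref{eq:Dichotomy}.
If $n\in I\setminus\E$, then every prime factor of $g(n)$, apart from one copy of the largest, is at most $x^{1-4\delta}$ and contributes nothing to $S(g(n))$.
The monotonicity of $\Phi$ and \eqref{eq:Lipschitz} now yield
\begin{equation*}
S(g(n))=\Phi\big(\lambda(P(g(n)))\big)
\leq\Phi\big(\lambda(P(f(n)))+\tfrac12\delta^2\big)
\leq S(f(n))+\tfrac12\delta.
\end{equation*}
For $n\in\E$, we use the trivial bound $S(g(n))-S(f(n))\leq3$.
Lemma \ref{Lemma:Bias} and H\"older's inequality give
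\begin{equation*}
\delta+o(1)
\leq\frac{\delta}{2}\,\Av\, w(n)+\frac3x\sum_{n\in\E}w(n)
\leq\frac{\delta\log2}{2}+o(1)+3^{4/3}\bigg(\frac{\#\E}{x}\bigg)^{2/3}.
\end{equation*}
Since $\log2<1$ and $3^{4/3}<\frac92$, it follows that $(\#\E/x)^{2/3}\geq\delta/9$ for large $x$.
\end{proof}

The next three subsections show that the second alternative in \eqref{eq:Dichotomy} holds for only $O(\delta^2x)$ integers $n\in(x,2x]$ when $g(t)=t^2+1$.

\subsection{Points on a modular hyperbola}
Write $e(t)=e^{2\pi it}$ and let $\bar a$ be the inverse of $a$ modulo $s$.
Weil's bound for Kloosterman sums \cite[Cor.~11.12]{IK} states that
\begin{equation}\label{eq:Weil}
\operatorname{Kl}(j,k;s):=\sum_{\substack{a\bmod s\\ \gcd(a,s)=1}}e\bigg(\frac{ja+k\bar a}{s}\bigg)
\ll\tau(s)\gcd(j,k,s)^{1/2}s^{1/2}.
\end{equation}
It has the following familiar consequence.

\begin{lemma}\label{Lemma:Hyperbola}
Let $s$ and $d$ be coprime positive integers and let $B\geq s$.
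The number of integer pairs $(r,s')$ in a given residue class of $\Z^2$ modulo $d$ for which
\begin{equation}\label{eq:Hyperbola}
|r|\leq s,\qquad |s'|\leq B,\qquad rs'\equiv1\pmod{s}
\end{equation}
is
\begin{equation*}
\frac{4B\phi(s)}{sd^2}+O\big(Bs^{-4/9}\big),
\end{equation*}
with an absolute implied constant.
\end{lemma}

\begin{proof}
The indicator function of the congruence in \eqref{eq:Hyperbola} is
\begin{equation*}
\frac1{s^2}\sum_{j,k\bmod s}\operatorname{Kl}(j,k;s)\,e\bigg(-\frac{jr+ks'}{s}\bigg).
\end{equation*}
We sum this as $r$ and $s'$ run over progressions with common difference $d$ that have $2s/d+O(1)$ and $2B/d+O(1)$ terms, respectively.
The frequency $(0,0)$ contributes $4B\phi(s)/(sd^2)+O(B/s)$.

For any other frequency, let $j_1$ and $k_1$ be the residues of $jd$ and $kd$ modulo $s$ that lie in $(-s/2,s/2]$.
Since $\gcd(d,s)=1$, this permutes the nonzero frequencies and preserves $\gcd(j,k,s)$.
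The geometric sums over $r$ and $s'$ are $O(s/(1+|j_1|))$ and $O(B/(1+|k_1|))$.
By \eqref{eq:Weil}, the nonzero frequencies contribute
\begin{equation*}
\ll\frac{B\tau(s)}{s^{1/2}}\sum_{(j_1,k_1)\neq(0,0)}\frac{\gcd(j_1,k_1,s)^{1/2}}{(1+|j_1|)(1+|k_1|)}
\ll\frac{B\tau(s)^2(\log2s)^2}{s^{1/2}}
\ll Bs^{-4/9}.\qedhere
\end{equation*}
\end{proof}

\subsection{Sifting matrices}
We now sift the values of a binary quadratic form at both columns of a matrix in $\SL_2(\Z)$.
Fix $0<\eta\leq\frac1{200}$ and put
\begin{equation}\label{eq:yz}
y:=x^{3\eta}\qquad\text{and}\qquad z:=x^{1/40},
\end{equation}
so that $y<z$.
The form in the next lemma is arbitrary because we need this generality in Section \ref{Section:General}.

\begin{lemma}\label{Lemma:Matrices}
Let $Q$ be an integral binary quadratic form whose discriminant $D$ is not a square, let $K\geq1$, and suppose that $x^{1-\eta}\leq M\leq Kx$.
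Consider the integer quadruples $(r,s,r',s')$ for which
\begin{equation}\label{eq:Box}
rs'-r's=1,\qquad |r|\leq s,\qquad \frac{\sqrt M}{K}\leq s\leq K\sqrt M,\qquad |s'|\leq\frac{Kx}{\sqrt M}.
\end{equation}
If $x$ is large in terms of $Q$, $K$, and $\eta$, then the number of them for which $Q(r,s)$ has no prime factor less than $z$ and $Q(r',s')$ has no prime factor in $(y,z)$ is
\begin{equation*}
\ll\frac{\eta x}{\log x}.
\end{equation*}
The implied constant depends only on $Q$ and $K$.
\end{lemma}

\begin{proof}
Fix $s$ in the range \eqref{eq:Box} and let $B=K^2x/\sqrt M$.
Since $M\leq Kx$, we have $B\geq K\sqrt M\geq s$.
Let $\A$ be the set of pairs $(r,s')$ that satisfy \eqref{eq:Hyperbola}; each of them determines $r'=(rs'-1)/s$.
Note that $Q(1,0)\neq0$ because $D$ is not a square.
Let $\PP$ be the set of primes $\ell<z$ that do not divide $6DQ(1,0)s$.
For $\ell\in\PP$, let
\begin{equation*}
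\A_\ell:=
\begin{cases}
\{(r,s')\in\A \,:\, \ell\,|\,Q(r,s)\} & \text{if $\ell\leq y$},\\[3pt]
\{(r,s')\in\A \,:\, \ell\,|\,Q(r,s)Q(r',s')\} & \text{if $\ell>y$}.
\end{cases}
\end{equation*}
The quadruples that we wish to count give pairs that lie in no $\A_\ell$.

For $\ell\in\PP$, the polynomial $Q(t,1)$ has $\rho(\ell)=1+(\frac D\ell)$ distinct roots $\xi$ modulo $\ell$.
If $a$ and $b$ are coprime, then $\ell\,|\,Q(a,b)$ exactly when $a\equiv\xi b\pmod{\ell}$ for one of these roots.
Since $\ell\nmid s$, the condition $\ell\,|\,Q(r,s)$ selects $\rho(\ell)$ classes for $r$.
Since
\begin{equation*}
s(r'-\xi s')=(r-\xi s)s'-1,
\end{equation*}
the condition $\ell\,|\,Q(r',s')$ says that $(r-\xi s)s'\equiv1\pmod{\ell}$ for some root $\xi$.
For each of the other $\ell-\rho(\ell)$ classes for $r$, this selects exactly $\rho(\ell)$ classes for $s'$.
Thus, $\A_\ell$ is defined by $h(\ell)\ell^2$ residue classes of pairs modulo $\ell$, in which
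\begin{equation*}
1-h(\ell)=
\begin{cases}
1-\rho(\ell)/\ell & \text{if $\ell\leq y$},\\[3pt]
(1-\rho(\ell)/\ell)^2 & \text{if $\ell>y$}.
\end{cases}
\end{equation*}
In particular, $0\leq h(\ell)\leq4/\ell$.

By the Chinese Remainder Theorem, $\A_d$ is defined by $h(d)d^2$ classes modulo $d$.
Since $\gcd(d,s)=1$ and $s\gg x^{(1-\eta)/2}$, Lemma \ref{Lemma:Hyperbola} permits us to take
\begin{equation*}
X=\frac{4B\phi(s)}{s}\leq4B
\qquad\text{and}\qquad
R_d\ll d^2Bs^{-4/9}\ll d^2Bx^{-1/5}
\end{equation*}
in Lemma \ref{Lemma:Sieve}. The remainder term there is
\begin{equation*}
\ll Bx^{-1/5}\sum_{d<z^2}3^{\omega(d)}d^2\ll Bx^{-1/5}z^7=Bx^{-1/40}.
\end{equation*}
To estimate the main term, apply \eqref{eq:Mertens} to $Q(t,1)$ and account separately for the primes that divide $s$. This gives
\begin{equation*}
\prod_{\ell\in\PP}\big(1-h(\ell)\big)
\ll\exp\Bigg(\sum_{\ell|s}\frac4\ell-\sum_{\ell<z}\frac{\rho(\ell)}{\ell}-\sum_{y<\ell<z}\frac{\rho(\ell)}{\ell}\Bigg)
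\ll\bigg(\frac{s}{\phi(s)}\bigg)^4\frac{\log y}{(\log z)^2},
\end{equation*}
in which $\rho(\ell)$ now denotes the number of roots of $Q(t,1)$ modulo any prime $\ell$.
By \eqref{eq:yz}, the last fraction is $O(\eta/\log x)$.
The function $(s/\phi(s))^4$ has bounded mean, so summing over $s\leq K\sqrt M$ yields a total of
\begin{equation*}
\ll B\sqrt M\bigg(\frac{\eta}{\log x}+x^{-1/40}\bigg)\ll\frac{\eta x}{\log x}.\qedhere
\end{equation*}
\end{proof}

\subsection{Values with two large prime factors}\label{Section:Two}
Let $g(t)=t^2+1$.
We show that there is a constant $C$, independent of $\eta$, such that
\begin{equation}\label{eq:Second}
\#\big\{x<n\leq2x \,:\, P_2(g(n))>x^{1-\eta}\big\}\leq C\eta^2x
\end{equation}
for each fixed $0<\eta\leq\frac1{200}$ and all large $x$.

Suppose that $n$ is counted in \eqref{eq:Second}, and write $n^2+1=qm$ with $q=P_2(n^2+1)$.
Since $n^2+1\leq5x^2$, we have $x^{1-\eta}<q\leq3x$.
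Moreover, $m$ is the product of a prime greater than $x^{1-\eta}$ and an integer at most $5x^{2\eta}\leq y$.
Thus, $q\geq z$ and $m$ has no prime factor in $(y,z)$.

The odd prime $q$ splits in $\Z[i]$, and one of its Gaussian prime factors divides $n+i$.
After multiplication by a unit, this factor is $r-si$ with $|r|\leq s$.
If we write $n+i=(r-si)(r'+s'i)$, then
\begin{equation*}
rs'-r's=1,\qquad rr'+ss'=n,\qquad r^2+s^2=q,\qquad r'^2+s'^2=m.
\end{equation*}
In particular, the quadruple $(r,s,r',s')$ determines $n$.
If $M<q\leq2M$, then \eqref{eq:Box} holds with $K=3$.
Lemma \ref{Lemma:Matrices}, with $Q=X^2+Y^2$, shows that $O(\eta x/\log x)$ integers $n$ have $q\in(M,2M]$.
For large $x$, the range $(x^{1-\eta},3x]$ is covered by $O(\eta\log x)$ such intervals with $x^{1-\eta}\leq M\leq3x$, and \eqref{eq:Second} follows.

\subsection{The two orderings}\label{Section:Orderings}
The rest of this section uses only \eqref{eq:Second} and the fact that $g$ is an irreducible quadratic.
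Choose $0<\delta\leq\frac1{800}$ so small that
\begin{equation}\label{eq:Choice}
16C\delta^2\leq\tfrac1{54}\delta^{3/2},
\end{equation}
and put $c_1=\delta^2/2$.
Then $c_1\leq\frac1{54}\delta^{3/2}$, and $c_1$ does not depend on $f$.
The interval $I=(x,2x]$ satisfies \eqref{eq:Size} for large $x$.
By \eqref{eq:Second} with $\eta=4\delta$, the second alternative in \eqref{eq:Dichotomy} accounts for at most $\frac1{54}\delta^{3/2}x$ integers $n\in I$.
Lemma \ref{Lemma:Dichotomy} therefore gives
\begin{equation}\label{eq:Dyadic}
\#\big\{x<n\leq2x \,:\, P(g(n))>x^{c_1}P(f(n))\big\}\geq c_1x
\end{equation}
for large $x$.
In this range $x^{c_1}\geq n^{c_1/2}$.
Replacing $x$ by $x/2$, we obtain Theorem \ref{Theorem:Main}.a for any $0<c\leq c_1/2$.

\subsection{Peaks and valleys}\label{Section:Peaks}
Let $v(n)=\lambda(P(g(n)))$, which lies in $[0,3]$ for $x-1<n\leq2x$ when $x$ is large.
Call $n\in(x,2x]$ a \emph{rise}, a \emph{fall}, or a \emph{tie} according as $v(n)-v(n-1)$ is positive, negative, or zero.
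A rise is \emph{steep} if this difference exceeds $c_1$.
By \eqref{eq:Dyadic} with $f(t)=g(t-1)$, there are at least $c_1x$ steep rises.

If $n$ is a tie, then $P(g(n))$ divides the resultant of $g(t-1)$ and $g(t)$, so $g(n)$ is composed of primes from a fixed finite set.
There are at most $(\log x)^{O(1)}$ such integers of size at most $x^3$, and $g$ takes each value at most twice.
Hence there are $o(x)$ ties.

Let $L=\lceil12/c_1^2\rceil$ and divide the integers in $(x,2x]$ into blocks of $L$ consecutive integers, discarding fewer than $L$ of them.
A block with no fall contains at most $3/c_1$ steep rises, since the increments of $v$ telescope.
A block with no rise contains none.
Together, such blocks contain at most
\begin{equation*}
\frac{3}{c_1}\cdot\frac{x+1}{L}\leq\frac{c_1(x+1)}{4}
\end{equation*}
steep rises.
The blocks that contain a tie account for $o(x)$ more.
For large $x$, it follows that at least $c_1x/(2L)$ blocks contain a rise and a fall but no tie.

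Each of these blocks contains consecutive integers $n$ and $n+1$, one of which is a rise and the other a fall.
Then $n$ is a \emph{peak}, as in Theorem \ref{Theorem:Main}.b, or a \emph{valley}, as in Theorem \ref{Theorem:Main}.c.
Peaks and valleys alternate on any stretch without ties, so their numbers in $(x,2x]$ differ by $o(x)$.
Thus, there are at least $c_1x/(5L)$ of each.
All three parts of Theorem \ref{Theorem:Main} now hold for $g(t)=t^2+1$, with $c=c_1/(10L)$.
\qed

\section{Proof of Theorem \ref{Theorem:Main} for general $g$}\label{Section:General}

Let $g(t)=g_2t^2+g_1t+g_0$ be an irreducible quadratic.
Its discriminant $D=g_1^2-4g_2g_0$ may have either sign, but it is not a square.
The only step that needs to be replaced is the use of the Gaussian integers in Subsection \ref{Section:Two}.
Implied constants in this section depend only on $g$.

\subsection{From factorizations to matrices}
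We use Gauss's correspondence between roots of quadratic congruences and binary quadratic forms, as Hooley did in \cite{Hooley63,Hooley67}.
Since we want only an upper bound, we need not make it one-to-one.

\begin{lemma}\label{Lemma:Forms}
There is a finite set $\QQ$ of integral binary quadratic forms of discriminant $D$ with the following property.
If $x\geq1$, $x<n\leq2x$, and $g(n)=qm$, then
\begin{equation}\label{eq:Equivalent}
qX^2+(2g_2n+g_1)XY+g_2mY^2=Q(rX+r'Y,\ sX+s'Y)
\end{equation}
for some $Q\in\QQ$ and some integers $r,s,r',s'$ for which
\begin{equation}\label{eq:Bounds}
rs'-r's=1,\qquad |r|\leq s,\qquad s\asymp\sqrt q,\qquad s'\ll\frac{x}{\sqrt q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(X,Y)$ denote the left-hand side of \eqref{eq:Equivalent}.
Its discriminant is
\begin{equation*}
(2g_2n+g_1)^2-4g_2g(n)=D.
\end{equation*}
The integral forms of discriminant $D$, primitive or not, fall into finitely many classes under $\SL_2(\Z)$.
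Fix a representative of each class.
Then
\begin{equation*}
F(X,Y)=Q(X\mathbf{v}+Y\mathbf{v}')
\end{equation*}
for one of these representatives $Q$ and integer vectors $\mathbf{v}=(r,s)$ and $\mathbf{v}'=(r',s')$ with $rs'-r's=1$.
For each representative, fix a factorization $Q=L_1L_2$ into linear forms, with $L_2=\pm\overline{L_1}$ if $D<0$ and with $L_1,L_2$ real if $D>0$.
We have $L_1(\mathbf{v})L_2(\mathbf{v})=q$, and we may arrange that
\begin{equation}\label{eq:Balanced}
|L_1(\mathbf{v})|\asymp|L_2(\mathbf{v})|\asymp\sqrt q.
\end{equation}
This is automatic if $D<0$.
If $D>0$, then Pell's equation provides $A\in\SL_2(\Z)$ and $\varepsilon>1$, depending only on $Q$, such that $L_1\circ A=\varepsilon L_1$ and $L_2\circ A=\varepsilon^{-1}L_2$.
Applying a suitable integer power of $A$ to both $\mathbf{v}$ and $\mathbf{v}'$ leaves $F$ unchanged and secures \eqref{eq:Balanced}.

Next observe that
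\begin{equation*}
F(X,1)=\big(L_1(\mathbf{v})X+L_1(\mathbf{v}')\big)\big(L_2(\mathbf{v})X+L_2(\mathbf{v}')\big).
\end{equation*}
The two numbers $-L_j(\mathbf{v}')/L_j(\mathbf{v})$ are therefore the roots
\begin{equation*}
\frac{-(2g_2n+g_1)\pm\sqrt D}{2q}\ll\frac xq,
\end{equation*}
and \eqref{eq:Balanced} gives $L_j(\mathbf{v}')\ll x/\sqrt q$ for $j=1,2$.
Since $L_1$ and $L_2$ are linearly independent, it follows that $\|\mathbf{v}\|\asymp\sqrt q$ and $\|\mathbf{v}'\|\ll x/\sqrt q$.

Finally, rotate both vectors through a multiple of $90^{\circ}$ so that $|r|\leq s$, and compose $Q$ with the inverse rotation.
This preserves $F$, the determinant, and the lengths of the vectors, so \eqref{eq:Equivalent} and \eqref{eq:Bounds} hold.
We take $\QQ$ to consist of the representatives and their rotations.
\end{proof}

\subsection{The second largest prime factor}
We can now prove \eqref{eq:Second} in general.
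The exponent $2$ in the following theorem is the one that the usual probabilistic model predicts.

\begin{theorem}\label{Theorem:Second}
For each irreducible quadratic $g$, there is a constant $C$ such that
\begin{equation*}
\#\big\{x<n\leq2x \,:\, P_2(g(n))>x^{1-\eta}\big\}\leq C\eta^2x
\end{equation*}
whenever $0<\eta\leq\frac1{200}$ and $x$ is large in terms of $g$ and $\eta$.
\end{theorem}

\begin{proof}
Let $y$ and $z$ be as in \eqref{eq:yz}.
Suppose that $n$ is counted, and write $g(n)=qm$ with $q=P_2(g(n))$.
Then $x^{1-\eta}<q\ll x$, and $g_2m$ is the product of a prime greater than $x^{1-\eta}$ and a nonzero integer that is $O(x^{2\eta})$.
For large $x$, it follows that $q\geq z$ and that $g_2m$ has no prime factor in $(y,z)$.

Apply Lemma \ref{Lemma:Forms}.
The outer coefficients in \eqref{eq:Equivalent} give
\begin{equation*}
Q(r,s)=q\qquad\text{and}\qquad Q(r',s')=g_2m,
\end{equation*}
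and the middle coefficient shows that $Q$ and $(r,s,r',s')$ determine $n$.
Let $K$ be a sufficiently large constant that depends only on $g$.
Then $q$ lies in one of $O(\eta\log x)$ intervals $(M,2M]$ with $x^{1-\eta}\leq M\leq Kx$, and \eqref{eq:Bounds} implies \eqref{eq:Box}.
For each $M$ and each of the finitely many $Q\in\QQ$, Lemma \ref{Lemma:Matrices} leaves $O(\eta x/\log x)$ possible quadruples.
The total is $O(\eta^2x)$.
\end{proof}

With Theorem \ref{Theorem:Second} in place of \eqref{eq:Second}, Subsections \ref{Section:Orderings} and \ref{Section:Peaks} apply without change, and Theorem \ref{Theorem:Main} follows.
\qed

\section{Consecutive integers in short intervals}\label{Section:Short}

An interval of length $x$ near $x^2$ resembles a quadratic polynomial, in that it has about $x$ terms of size about $x^2$.
Because the loss in Theorem \ref{Theorem:Second} is of second order, our argument tolerates terms that are slightly larger than this.

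\begin{theorem}\label{Theorem:Short}
There are absolute constants $0<\theta<\frac12$ and $c>0$ such that, for all large $N$, each of the inequalities
\begin{equation*}
P(n+1)>N^cP(n)\qquad\text{and}\qquad P(n)>N^cP(n+1)
\end{equation*}
holds for at least $cN^{\theta}$ integers $n\in(N,N+N^{\theta}]$.
\end{theorem}

\subsection{Points between two hyperbolas}
Fix $0<\eta\leq\frac1{200}$, define $x$ by $N=x^{2+\eta}$, and let $z=x^{1/40}$ as before.
The following classical count takes the place of Lemma \ref{Lemma:Hyperbola}.

\begin{lemma}\label{Lemma:Voronoi}
Let $x^{1-\eta}\leq M\leq2\sqrt N$ and let $d_1,d_2\leq z^2$ be positive integers.
The number of integer pairs $(u,m)$ for which $d_1|u$, $d_2|m$, and
\begin{equation}\label{eq:Strip}
M<u\leq2M,\qquad N<um\leq N+x
\end{equation}
is $x(\log2)/(d_1d_2)+O(x^{7/10})$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $J=M/d_1$. The number in question is
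\begin{equation*}
\sum_{J<j\leq2J}\bigg(\bigg\lfloor\frac{N+x}{d_1d_2j}\bigg\rfloor-\bigg\lfloor\frac{N}{d_1d_2j}\bigg\rfloor\bigg)
=\frac{x\log2}{d_1d_2}+O\bigg(\frac xM\bigg)+W\bigg(\frac{N}{d_1d_2}\bigg)-W\bigg(\frac{N+x}{d_1d_2}\bigg),
\end{equation*}
in which $W(F):=\sum_{J<j\leq2J}(\{F/j\}-\frac12)$ and $\{\cdot\}$ is the fractional part.
For the two values of $F$ that occur, put $\mu=F/J^3$; then $\mu<1$ for large $x$.
Van der Corput's second derivative test \cite[Thm.~2.2]{GK} gives
\begin{equation*}
\sum_{J<j\leq2J}e(kF/j)\ll J(k\mu)^{1/2}+(k\mu)^{-1/2}\qquad\text{for $k\geq1$}.
\end{equation*}
The sum $W(F)$ is bounded by the unnormalized discrepancy of the points $F/j$ modulo $1$.
Thus, the Erd\H{o}s--Tur\'an inequality \cite[Ch.~1]{Montgomery} with $H=\lfloor\mu^{-1/3}\rfloor$ yields
\begin{equation*}
W(F)\ll\frac JH+\sum_{k\leq H}\frac1k\bigg|\sum_{J<j\leq2J}e(kF/j)\bigg|
\ll J\mu^{1/3}+\mu^{-1/2}
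\ll N^{1/3}+zN^{1/4}.
\end{equation*}
This is $O(x^{7/10})$, as is $x/M$.
\end{proof}

\subsection{Conclusion}
We first show that
\begin{equation}\label{eq:SecondShort}
\#\big\{N<n\leq N+x+1 \,:\, P_2(n)>x^{1-\eta}\big\}\leq C\eta^2x
\end{equation}
for large $x$, with an absolute constant $C$.
The single integer greater than $N+x$ may be ignored.
For any other $n$ that is counted, write $n=qm$ with $q=P_2(n)$.
Then $x^{1-\eta}<q\leq2\sqrt N$, so $q$ lies in one of $O(\eta\log x)$ intervals $(M,2M]$ with $M$ as in Lemma \ref{Lemma:Voronoi}.
Moreover, $m$ is the product of a prime greater than $x^{1-\eta}$ and an integer at most $2x^{3\eta}$.
Hence it has no prime factor in $(x^{4\eta},z)$; note that $x^{4\eta}<z$.

Let $\A$ be the set of pairs that satisfy \eqref{eq:Strip}.
For $5\leq\ell\leq x^{4\eta}$, let $\A_\ell$ consist of the pairs with $\ell\,|\,u$ and put $h(\ell)=1/\ell$.
For $x^{4\eta}<\ell<z$, let it consist of the pairs with $\ell\,|\,um$ and put $h(\ell)=2/\ell-1/\ell^2$.
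The pair $(q,m)$ lies in no $\A_\ell$.
Inclusion--exclusion and Lemma \ref{Lemma:Voronoi} permit us to take $X=x\log2$ and $R_d\ll3^{\omega(d)}x^{7/10}$ in Lemma \ref{Lemma:Sieve}.
The number of unsifted pairs is therefore
\begin{equation*}
\ll\frac{x\log(x^{4\eta})}{(\log z)^2}+z^3x^{7/10}\ll\frac{\eta x}{\log x}.
\end{equation*}
Summing over $M$ proves \eqref{eq:SecondShort}.

Now choose $0<\delta\leq\frac1{800}$ to satisfy \eqref{eq:Choice} for this $C$, and let
\begin{equation*}
\eta=4\delta,\qquad \theta=\frac1{2+\eta},\qquad c_1=\frac{\delta^2}{2}.
\end{equation*}
Then $x=N^{\theta}$.
The interval $I=(N,N+x]$ satisfies \eqref{eq:Size} when $(f,g)$ is $(t,t+1)$ or $(t+1,t)$.
In either case, Lemma \ref{Lemma:Dichotomy} and \eqref{eq:SecondShort} provide at least $\frac1{54}\delta^{3/2}x\geq c_1x$ integers $n\in I$ for which $P(g(n))>x^{c_1}P(f(n))$.
This proves Theorem \ref{Theorem:Short} with $c=\theta c_1$.
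\qed

\end{document}
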